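\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\DsR}{\Delta_{\mathrm{sub}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{inthm}{Theorem}
\renewcommand{\theinthm}{\Alph{inthm}}
\numberwithin{equation}{section}

\title[Spectral rigidity of the contact sphere]{The spectrum of the sub-Laplacian determines\\ the standard contact sphere}
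\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse spectral problem for the sub-Laplacian on $H$-type manifolds of corank one, that is, on contact metric manifolds. We prove that in every dimension $2n+1\geq 7$ the standard sphere is determined by its spectrum. Nothing is assumed about the topology, the curvature, the torsion, the integrability of the CR structure or the measure. In dimension five the same holds among $H$-type foliations, and among manifolds with finite fundamental group. The proof shows that when the eigenvalues are integers, a heat invariant is a polynomial in $\pi^2$ whose coefficients are rational curvature integrals. One heat invariant then determines several such integrals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The heat trace of the sub-Laplacian $\DsR$ on a closed contact manifold of dimension $2n+1$ has an expansion
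\begin{equation}\label{heat}
\Tr e^{-t\DsR}\sim t^{-n-1}\big(c_0+c_1t+c_2t^2+\cdots\big),\qquad t\downarrow0,
\end{equation}
whose coefficients are integrals of local invariants \cite{BGS84,CHT21}. The second heat invariant has been related to curvature on CR manifolds \cite{BGS84}, in dimension three \cite{Ba13}, and on $H$-type foliations with horizontally parallel torsion by Bauer, Markina, Laaroussi and Vega-Molino \cite{BMLV}. The purpose of such formulas is to recover the geometry from the eigenvalues. The first test is whether the spectrum recognizes the model space, the sphere $\Sp^{2n+1}$ with the horizontal distribution of the Hopf fibration.

The Riemannian version of this question is classical. Tanno used heat invariants to show that the round sphere is determined by the spectrum of its Laplacian on functions in dimensions at most six \cite{T73}, and among nearby metrics in every dimension \cite{T80}; see also \cite{Z96}. In higher dimensions the question is, as far as we know, open. The difficulty is that a heat invariant is a single number, in which the squares of the curvature components enter with different signs. On the sub-Riemannian side, inverse spectral results have been obtained for the Kohn Laplacian \cite{S89}, within the family of lens spaces \cite{F22}, and for K-contact three-manifolds \cite{Bel26}. We know of no earlier result that singles out $\Sp^{2n+1}$, $n\geq2$, among all pseudo-Hermitian manifolds by the spectrum of $\DsR$.

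We work with all $H$-type structures of corank one. These are the contact metric manifolds $(\M,\theta,J)$, and they include the strictly pseudoconvex pseudo-Hermitian manifolds. All manifolds are closed and connected. The sub-Laplacian of $\M$ may be formed with any smooth positive measure $\mu$, and spectra are counted with multiplicity. Our main result is the following.

\begin{inthm}\label{thmA}
Let $n\geq3$. If the sub-Laplacian of a contact metric manifold $(\M,\theta,J)$ has the same spectrum as that of the standard sphere $\Sp^{2n+1}$, then $(\M,\theta,J)$ is isomorphic to the standard sphere and $\mu$ is a constant multiple of the Popp measure.

More generally, if $\M$ is isospectral to a space form $\Sp^{2n+1}/\Gamma$ with $\Gamma\subset \mathbf U(n+1)$, then it is a space form $\Sp^{2n+1}/\Gamma'$ with $|\Gamma'|=|\Gamma|$.
\end{inthm}

In dimension five one of the relations that we use degenerates, and our result is not complete. We do not treat dimension three.

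\begin{inthm}\label{thmB}
If $\M$ is isospectral to the standard sphere $\Sp^5$, then $\mu$ is a constant multiple of the Popp measure, $J$ is integrable, $\M$ is locally CR equivalent to $\Sp^5$, and its Webster scalar curvature is constant. If in addition $\pi_1(\M)$ is finite, or the Reeb foliation is an $H$-type foliation, then $\M$ is isomorphic to the standard sphere.
\end{inthm}

Both theorems come from a mechanism that applies whenever the eigenvalues are integers. For example, it makes the integrability of the CR structure audible.

\begin{inthm}\label{thmC}
Let two contact metric manifolds of dimension at least five have isospectral intrinsic sub-Laplacians with integer eigenvalues. Then they have the same volume, the same total scalar curvature, and Nijenhuis tensors of the same $L^2$-norm.
\end{inthm}

We explain the idea. Near its characteristic cone the sub-Laplacian splits into Landau levels, labelled by $I=n,n+2,\dots$. The density of eigenvalues in a level has an expansion with coefficients $G_0,G_1,G_2,\dots$, which are curvature integrals. In the CR case
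\[
G_2=aI^2+b+cI^{-2}.
\]
If the eigenvalues are integers, the multiplicities in one level, suitably averaged, form an integer-valued polynomial. This forces $a,b,c$ to be rational. The heat invariant is a regularized sum over the levels, and it equals a constant times
\[
a\,\zeta_n(n-3)+b\,\zeta_n(n-1)+c\,\zeta_n(n+1),
\]
where for $n\geq4$ the three zeta values are rational polynomials in $\pi^2$ of different degrees. Since $\pi$ is transcendental, $c_2$ determines $a$, $b$ and $c$ separately. The number $c$ controls the Chern--Moser tensor and the scalar curvature. The numbers $a$ and $b$ then control the Ricci tensor and the torsion.

The decomposition into levels is not new. It goes back to the Hermite operators of \cite{BdMG81,EM98}, and projections commuting with the operator appear in \cite{CHT18,Ben25} for sub-Laplacians and in \cite{Ch24} for magnetic Laplacians. Polynomial multiplicities for operators with periodic flow are due to Colin de Verdi\`ere \cite{CdV79} and to Boutet de Monvel and Guillemin \cite{BdMG81}. As in \cite{BGS84,BMLV}, we use invariant theory to reduce local coefficients to finitely many constants. The new steps are the arithmetic splitting of the heat invariants and the formula for $G_2$.

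The paper is organized as follows. Section~\ref{S2} recalls contact metric geometry and lists the local invariants. In Section~\ref{S3} we construct the Landau projections and a parametrix for the Schr\"odinger group on each level. Section~\ref{S4} proves the rationality of the level coefficients. In Section~\ref{S5} we relate these coefficients to curvature and to the heat invariants, and we prove Theorems~\ref{thmA}--\ref{thmC}. Section~\ref{S6} lists open problems. The model computations are in the appendix.

\section{Sub-Riemannian geometry and contact metric manifolds}\label{S2}

\subsection{$H$-type structures of corank one}

\begin{defn}
A \emph{contact metric manifold} is a manifold $\M$ of dimension $2n+1$ with a contact form $\theta$ and a complex structure $J$ on $\Ho=\ker\theta$ such that $g_\Ho=\frac12d\theta(\cdot,J\cdot)$ is symmetric and positive definite.
\end{defn}

Up to normalization, this is the $H$-type condition in corank one. Let $\xi$ be the Reeb field, $\Phi_\sigma$ its flow, and $T=-i\xi$. The Reeb foliation is an $H$-type foliation in the sense of \cite{BGRV} exactly when $\xi$ preserves $J$. The measure
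\[
dv=(2\pi)^{-n-1}\,\theta\wedge(d\theta)^n
\]
is a constant multiple of the Popp measure. We write $L$ for the intrinsic sub-Laplacian, the operator of the quadratic form $\int|\nabla_\Ho u|^2dv$. The sub-Laplacian formed with $\mu=e^{2\varphi}dv$ is unitarily equivalent to $L+V_\mu$, where $V_\mu=-e^{-\varphi}Le^{\varphi}$ and
\begin{equation}\label{Vmu}
\int_\M V_\mu\,dv=\int_\M|\nabla_\Ho\varphi|^2dv .
\end{equation}
We therefore consider operators
\[
P=L+V,\qquad V\in C^\infty(\M,\R),
\]
and write $c_j$ for the coefficients in \eqref{heat} with $P$ in place of $\DsR$. The leading power in \eqref{heat} determines $n$. From now on $n\geq2$.

The standard sphere carries $\theta=\sum(x_\alpha dy_\alpha-y_\alpha dx_\alpha)$ and has volume one. On spherical harmonics of bidegree $(p,q)$,
\begin{equation}\label{sphere}
L+n^2=(2p+n)(2q+n),\qquad \text{with multiplicity }\ \frac{p+q+n}{n}\binom{p+n-1}{n-1}\binom{q+n-1}{n-1}.
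\end{equation}

\subsection{Curvature and local invariants}

We use Tanno's connection \cite{T89}, corrected by $-\frac12J\nabla J$ so that it preserves $J$. Apart from the Levi form, its torsion consists of the Nijenhuis tensor $N$ and the Webster torsion $A$. The latter vanishes exactly when $\xi$ preserves $J$. Let $s$ be the scalar curvature, normalized to be $1$ on the sphere.

When $N=0$ this is the Tanaka--Webster connection \cite{W78}. Its horizontal curvature splits into the Chern--Moser tensor $S$ and the Schouten tensor $\Sch$, which is a multiple of $\mathrm{Ric}-\frac{\mathrm{Scal}}{2(n+1)}\mathrm{Id}$. We normalize $\Sch$ to be the identity of $\mathbb C^n$ on the sphere, and write
\[
\Sch=s\,\mathrm{Id}+E,\qquad \operatorname{tr}E=0 .
\]
The CR Yamabe operator is $L+n^2s$. If $\theta$ is replaced by $e^{2f}\theta$, it is replaced by an operator unitarily equivalent to $e^{-f}(L+n^2s)e^{-f}$ \cite{JL89}.

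A \emph{Darboux chart} identifies $\theta$ with the standard contact form on an open subset of the Heisenberg group. A \emph{local invariant of weight $w$} is a function naturally attached to $(\theta,J,V)$ with two properties. First, at the origin of a Darboux chart in which $J(0)$ is standard, it is a universal polynomial in the Taylor coefficients of $J$ and $V$. Second, it is multiplied by $r^{-w}$ when $(\theta,V)$ is replaced by $(r^2\theta,r^{-2}V)$. Each $c_j$ is the integral of a local invariant of weight $2j$ \cite{BGS84,CHT21}.

\begin{lem}\label{invariants}
Local invariants of weight $0$ are constant. Those of weight $2$ are spanned by $s$, $|N|^2$ and $V$. If $N=0$, those of weight $4$ are spanned, modulo divergences, by
\[
s^2,\quad sV,\quad V^2,\quad |S|^2,\quad |E|^2,\quad |A|^2 .
\]
\end{lem}

\begin{proof}
This is the argument of \cite{BGS84}. In parabolic normal coordinates \cite{JL89,BMLV} the Taylor coefficients of $\theta$ and $J$ are polynomials in covariant derivatives of curvature and torsion. Normalizing $\theta$ degree by degree gives Darboux coordinates with the same property. By Weyl's theorem for $\mathbf U(n)$, a local invariant is then a combination of complete contractions.

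The tensor $N$ has weight one, while $A$, $V$ and the horizontal curvature have weight two. In weight two, $A$ and $\nabla N$ have no complete contraction. The tensor $N$ is irreducible and so has one quadratic invariant. By the Bianchi identity the two traces of the curvature differ by a multiple of $|N|^2$. If $N=0$, a contraction of weight four is either linear, and then a divergence, or quadratic in the irreducible tensors $s,V,E,S,A$.
\end{proof}

\section{Construction of the Landau projections}\label{S3}

\subsection{The Heisenberg calculus}

We recall the facts that we need from \cite{Tay84,BG88,EM98,P08}. Let $\Psi^m$ be the space of classical Heisenberg pseudodifferential operators of order $m\in\Z$. We write $\equiv$ for equality modulo smoothing operators.

These spaces form an asymptotically complete filtered $*$-algebra, invariant under contact diffeomorphisms. Horizontal vector fields have order one and $T$ has order two. An operator in $\Psi^0$ is bounded on every Sobolev space. Its kernel is smooth off the diagonal and is $O(\dist^{-2n-2})$ for a Riemannian distance.

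In a Darboux chart, the kernel of $B\in\Psi^m$ at $(q,q')$ is the inverse Fourier transform of a full symbol $b(q,\eta,\tau)$, evaluated at $q'^{-1}q$. Here $\tau$ is dual to the central coordinate, and $b\sim\sum_j b_{m-j}$ with $b_{m-j}$ homogeneous of degree $m-j$ under $(\eta,\tau)\mapsto(r\eta,r^2\tau)$. Since $T$ is central, $[T,\Psi^m]\subset\Psi^m$.

The restrictions of $b_m$ to $\tau=\pm1$ are the Weyl symbols of two operators $\sigma^\pm(B)$ on $L^2(\R^n)$. The pair $\sigma=(\sigma^+,\sigma^-)$ is multiplicative, and it vanishes exactly when $B\in\Psi^{m-1}$. We have
\[
\sigma^\pm(T)=\pm1,\qquad\sigma^\pm(P)=2\No,
\]
where $\No$ is the harmonic oscillator defined by $J$. Its eigenvalues and their multiplicities are
\begin{equation}\label{Ik}
I=2k+n,\qquad d_k=\binom{k+n-1}{n-1},\qquad k=0,1,2,\dots
\end{equation}
We keep the notation $I=2k+n$ throughout, and write $\pi_k$ for the eigenprojection.

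An operator is \emph{Hermite} if every $b_{m-j}$ vanishes for $\tau\leq0$ and is a Schwartz function of $\eta$ for $\tau=1$. Hermite operators form an ideal. Every smooth family $(a,0)$, where $a$ has a Schwartz kernel, is the principal symbol of a Hermite operator of any prescribed order.

An operator is \emph{even} in a chart if $b_{m-j}(q,-\eta,\tau)=(-1)^{m-j}b_{m-j}(q,\eta,\tau)$ for all $j$. Differential operators are even, and the composition formula shows that even operators form an algebra. The principal symbol of an even operator of odd order anticommutes with the reflection of $\R^n$. This reflection acts on the range of $\pi_k$ as the scalar $(-1)^k$.

\subsection{The projections}

\begin{lem}\label{projection}
For each $k$ there is an operator $\Pi=\Pi_k\in\Psi^0$, unique modulo smoothing operators, such that
\[
\sigma(\Pi)=(\pi_k,0),\qquad\Pi^2\equiv\Pi,\qquad[P,\Pi]\equiv0 .
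\]
It is Hermite, it is even in every Darboux chart, and it can be taken self-adjoint. Moreover,
\begin{equation}\label{K}
K:=(P-2IT)\Pi\in\Psi^0 .
\end{equation}
\end{lem}

\begin{proof}
Start with a Hermite operator $\Pi$ with the given symbol. If $\Pi^2-\Pi\in\Psi^{-j}$, then $3\Pi^2-2\Pi^3$ differs from $\Pi$ by an element of $\Psi^{-j}$ and is idempotent modulo $\Psi^{-2j}$. By iteration we may assume that $\Pi^2\equiv\Pi$.

Suppose that $R=[P,\Pi]\in\Psi^{2-j}$, as is the case for $j=1$. We have $R\equiv\Pi R+R\Pi$. Thus $\sigma^-(R)=0$, and $\sigma^+(R)$ is off-diagonal with respect to $\pi_k$. Since $I$ is an isolated eigenvalue of $\No$, there is a unique off-diagonal $a$ with $[2\No,a]=-\sigma^+(R)$. It has finite rank and a Schwartz kernel. Add to $\Pi$ a Hermite operator of order $-j$ with symbol $(a,0)$. The sum is idempotent modulo $\Psi^{-j-1}$. After correcting it as above, its commutator with $P$ lies in $\Psi^{1-j}$. Asymptotic summation gives $\Pi$.

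If two solutions differ by an element of $\Psi^{-j}$, $j\geq1$, then the symbol of the difference is off-diagonal and commutes with $\No$. Hence it vanishes. This proves uniqueness, over any open set, and it follows that $\Pi^*\equiv\Pi$. In a Darboux chart each step can be carried out with even operators. By uniqueness, $\Pi$ is even.

Finally, $K\in\Psi^1$ because $(\No-I)\pi_k=0$. We have $K\Pi\equiv K$ and
\[
(1-\Pi)K\equiv-2I(1-\Pi)[T,\Pi]\in\Psi^0 .
\]
So the symbol of $K$ of order one is unchanged by multiplication with $\pi_k$ on both sides. It also anticommutes with the reflection. It is therefore zero.
\end{proof}

\subsection{The Schr\"odinger group on a level}

\begin{lem}\label{parametrix}
There is a smooth family of Hermite operators $B(t)\in\Psi^0$, $t\in\R$, such that
\begin{equation}\label{param}
e^{-itP}\Pi\equiv\Phi_{-2It}^*\,B(t),
\end{equation}
with a remainder that is smooth in $t$. For small $t$, the operator $B(t)$ is even in Darboux charts.
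\end{lem}

\begin{proof}
Note that $\Phi^*_{-2It}=e^{-2itIT}$. The operators $K(t)=e^{2itIT}Ke^{-2itIT}$ are Hermite of order zero, because the Reeb flow preserves $\theta$. We solve
\[
B'(t)\equiv-iK(t)B(t),\qquad B(0)=\Pi,
\]
order by order. Each step is a linear ordinary differential equation for a principal symbol, whose coefficient $\sigma^+(K(t))$ has a Schwartz kernel. Its solution is again a Hermite symbol. In a Darboux chart the Reeb flow is a translation, so the construction preserves evenness.

The right side of \eqref{param} now satisfies $U'\equiv-i(2IT+K)U$. The left side satisfies the same equation, because $(2IT+K)\Pi\equiv P\Pi$ and $\Pi$ commutes with $e^{-itP}$ modulo smoothing operators. Here we use that $e^{-itP}$ preserves $C^\infty(\M)$, by subellipticity. The equation is well posed in every Sobolev space, since $K$ is bounded there. Duhamel's formula gives \eqref{param}.
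\end{proof}

We consider the distribution $\Theta_k(t)=\Tr(\Pi_ke^{-itP})$.

\begin{prop}\label{density}
Near $t=0$, modulo a smooth function, $\Theta_k(t)=\int e^{-it\lambda}\rho_k(\lambda)\,d\lambda$. Here $\rho_k$ is a classical symbol that vanishes for $\lambda\leq0$, and
\begin{equation}\label{rho}
\rho_k(\lambda)\sim\frac{d_k}{2^{n+1}\,n!\,I}\sum_{j\geq0}G_j(I)\Big(\frac\lambda I\Big)^{n-j},\qquad\lambda\to+\infty .
\end{equation}
For each $k$, the number $G_j(I)$ is the integral of a local invariant of weight $2j$.
\end{prop}

\begin{proof}
Let $b(t,q,\eta,\tau)$ be the full symbol of $B(t)$ in a Darboux chart. By \eqref{param}, the kernel of $\Pi e^{-itP}$ at $(q,q)$ is, up to a constant factor and a smooth function,
\[
\int e^{-2iIt\tau}\Big(\int b(t,\Phi_{-2It}q,\eta,\tau)\,d\eta\Big)d\tau .
\]
Since $B(t)$ is Hermite, the inner integral converges. It is rapidly decreasing as $\tau\to-\infty$. As $\tau\to+\infty$, the term $b_{-l}$ contributes a multiple of $\tau^{n-l/2}$, which vanishes for odd $l$ by evenness. We remove the dependence of the amplitude on $t$ by Taylor expansion and integration by parts in $\tau$, and put $\lambda=2I\tau$. This gives an expansion of the form \eqref{rho} at each point $q$.

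Its coefficients do not depend on the chart, since $\Pi$ is unique. Each is obtained from the symbol of $P$ by finitely many of the operations in Lemmas~\ref{projection} and~\ref{parametrix}. These involve only derivatives of $V$ and of smooth functions of $J$. So the coefficient is a polynomial in the Taylor coefficients of $J$ and $V$ once $J(q)$ is standard. Replacing $(\theta,V)$ by $(r^2\theta,r^{-2}V)$ replaces $P$ by $r^{-2}P$, which gives the weight. It remains to integrate over $\M$.
\end{proof}

We call the numbers $G_j(I)$ the \emph{level coefficients}. For $F\in C_c^\infty(0,\infty)$, Proposition~\ref{density} gives
\begin{equation}\label{test}
\Tr\big(\Pi_kF(P/\Lambda)\big)=\int F(\lambda/\Lambda)\rho_k(\lambda)\,d\lambda+O(\Lambda^{-\infty}),\qquad\Lambda\to\infty .
\end{equation}

\section{Integer spectrum and rationality}\label{S4}

\begin{thm}\label{rational}
If all eigenvalues of $P$ are integers, then $G_j(I)\in\Q$ for all $k$ and all $j\leq n$.
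\end{thm}

\begin{proof}
Fix $k$. For $\lambda\in\Z$ let $Q_\lambda$ be the projection onto $\ker(P-\lambda)$, and put $m(\lambda)=\Tr(Q_\lambda\Pi Q_\lambda)$. Then $\Theta_k(t)=\sum_\lambda m(\lambda)e^{-it\lambda}$.

\emph{Step 1: $m(\lambda)$ is almost an integer.} The commutators $[\Pi,e^{-itP}]$ form a smooth $2\pi$-periodic family of smoothing operators. Its Fourier coefficients are the $[\Pi,Q_\lambda]$, so these have norm $O(\lambda^{-\infty})$. Hence the self-adjoint operator $Q_\lambda\Pi Q_\lambda$ is idempotent up to $O(\lambda^{-\infty})$. By \eqref{heat} it acts on a space of dimension $O(\lambda^{n+1})$. Therefore
\begin{equation}\label{almost}
\dist(m(\lambda),\Z)\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

\emph{Step 2: the singularities of $\Theta_k$.} At $t=2\pi$, formula \eqref{param} reads $\Pi\equiv\Phi^*_{-4\pi I}B(2\pi)$. The kernel on the left is singular at every point of the diagonal. The kernel on the right is smooth off the graph of $\Phi_{-4\pi I}$. Thus $\Phi_{4\pi I}$ is the identity, and the Reeb flow is a locally free circle action.

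By the slice theorem, each orbit has an invariant neighbourhood with a smooth equivariant map onto that orbit. We cover $\M$ by finitely many relatively compact invariant subsets of such neighbourhoods. This gives an integer $D\geq1$ and $c>0$ such that
\[
\dist(\Phi_{-2It}q,q)\geq c\,\dist\big(t,\tfrac{2\pi}D\Z\big)\qquad\text{for all }q\in\M,\ t\in\R .
\]
By \eqref{param} and the kernel bound for $\Psi^0$, the distribution $\Theta_k$ is smooth off $\frac{2\pi}D\Z$, where it satisfies
\begin{equation}\label{blowup}
|\Theta_k(t)|\leq C\dist\big(t,\tfrac{2\pi}D\Z\big)^{-2n-2}.
\end{equation}

\emph{Step 3: averaging.} On $\R/2\pi\Z$ write $\Theta_k=\Theta'+\Theta''$, where $\Theta'$ is supported near $0$ and $\Theta''$ vanishes near $0$. By Proposition~\ref{density}, the Fourier coefficients of $\Theta'$ are $p(\lambda)+o(1)$ as $\lambda\to+\infty$, where $p$ is the polynomial part of \eqref{rho}. Let
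\[
a(z)=(1+z+\dots+z^{D-1})^r=\sum_la_lz^l .
\]
The function $a(e^{-it})$ vanishes to order $r$ at every singularity of $\Theta''$. That distribution has finite order and satisfies \eqref{blowup}. So for large $r$ the product $a(e^{-it})\Theta''$ is a bounded function, and its Fourier coefficients tend to zero. Consequently
\[
\sum_la_l\,m(\lambda-l)=\tilde p(\lambda)+o(1),\qquad\tilde p(\lambda):=\sum_la_l\,p(\lambda-l).
\]
The $a_l$ are integers, so $\dist(\tilde p(\lambda),\Z)\to0$ by \eqref{almost}.

The $n$-th difference of $\tilde p$ is constant, and it must then be an integer. Subtracting an integer multiple of $\binom\lambda n$ and repeating the argument, we see that $\tilde p\in\Q[\lambda]$. The map $p\mapsto\tilde p$ is triangular, with rational entries and diagonal entries $D^r$. Hence $p\in\Q[\lambda]$.
\end{proof}

\section{Heat invariants}\label{S5}

\subsection{Level coefficients and curvature}

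The regularized sums over the levels are values of
\[
\zeta_n(z)=\sum_{k\geq0}d_k\,I^{-z},
\]
continued meromorphically.

\begin{lem}\label{zeta}
The function $\zeta_n$ is regular at the integers congruent to $n+1$ modulo $2$. The numbers $\zeta_n(n+1)$ and $\zeta_n(n-1)$ are linearly independent over $\Q$. If $n\geq4$, so are $\zeta_n(n+1)$, $\zeta_n(n-1)$ and $\zeta_n(n-3)$. If $n=2$ or $3$, then $\zeta_n(n-3)=0$.
\end{lem}

\begin{proof}
Put $h=\lfloor(n-1)/2\rfloor$. We have
\[
d_k=\frac1{2^{n-1}(n-1)!}\prod_{j=1}^{n-1}(I+n-2j)=\sum_{l=0}^he_l\,I^{n-1-2l},\qquad e_l\in\Q,\quad e_h\neq0 .
\]
This polynomial vanishes at the integers $0<I<n$ with the parity of $n$. So we may sum over all positive $I$ of that parity, and
\[
\zeta_n(z)=\sum_{l=0}^he_l\,\chi(z-n+1+2l).
\]
Here $\chi(z)=2^{-z}\zeta(z)$ for even $n$, and $\chi(z)=(1-2^{-z})\zeta(z)$ for odd $n$. The regularity follows.

For $j\geq1$, the value $\chi(2j)$ is a nonzero rational multiple of $\pi^{2j}$, and $\chi(-2j)=0$. Also $\chi(0)$ is $-\frac12$ for even $n$ and $0$ for odd $n$. Thus $\zeta_n(n+1)$ and $\zeta_n(n-1)$ are nonzero rational polynomials in $\pi^2$ of degrees $h+1$ and $h$. The value $\zeta_n(n-3)$ is a nonzero such polynomial of degree $h-1$ if $n\geq4$, and it is zero otherwise. Now use the transcendence of $\pi$.
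\end{proof}

The next proposition is proved in the appendix. When $N\neq0$, we are free to add a universal multiple of $|N|^2$ to $s$. We choose it so that (2) takes the form below. Put
\[
W=V-n^2s,\qquad\sigma_n=\tfrac16n(n-1)(n-2).
\]

\begin{prop}\label{formulas}
There are positive constants $\beta,\gamma,\delta$, depending only on $n$, such that the following hold.
\begin{enumerate}
\item $G_0=\vol(\M)$.
\item $\displaystyle G_1=\int_\M\Big(Is-\frac nI\big(W+\beta|N|^2\big)\Big)dv$.
\item If $N=0$, then
\[
G_2=\int_\M\Big(-\sigma_ns^2-(n-1)sW+\binom n2\frac{W^2}{I^2}+\alpha_S|S|^2+\alpha_E|E|^2+\alpha_A|A|^2\Big)dv .
\]
Here $\alpha_S-\gamma I^{-2}$ is a linear combination of $1$ and $I^2$, and
\[
\alpha_E=-\frac{9I^2+(n-2)(n^2-3n-1)}{6(n+1)},\qquad\alpha_A=\delta\big(9I^2+n(n-2)^2\big).
\]
\item Write $G_j=\sum_eG_{j,e}I^e$. For $j=0,1$, and for $j=2$ if $N=0$,
\[
c_j=\frac{(n-j)!}{2^n\,n!}\sum_eG_{j,e}\,\zeta_n(n+1-j-e).
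\]
\end{enumerate}
\end{prop}

We can now split the heat invariants.

\begin{thm}\label{splitting}
Let $P$ and $P'$ be isospectral operators of the form $L+V$ on two contact metric manifolds, with integer eigenvalues. Then $G_0=G_0'$ and $G_1=G_1'$. If both structures are integrable, then
\[
G_{2,-2}=G'_{2,-2},\qquad G_{2,0}=G'_{2,0},
\]
and, when $n\geq4$, also $G_{2,2}=G'_{2,2}$.
\end{thm}

\begin{proof}
By Theorem~\ref{rational}, the Laurent polynomials $G_j$ and $G'_j$ take rational values at infinitely many integers. So their coefficients are rational. The heat invariants of $P$ and $P'$ agree. By Proposition~\ref{formulas}(4) we get $G_0=G'_0$ and
\[
(G_{1,1}-G'_{1,1})\,\zeta_n(n-1)+(G_{1,-1}-G'_{1,-1})\,\zeta_n(n+1)=0 .
\]
In the integrable case we also get
\[
\sum_{e\in\{2,0,-2\}}(G_{2,e}-G'_{2,e})\,\zeta_n(n-1-e)=0 .
\]
Lemma~\ref{zeta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
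For $V=0$ we have
\[
G_0=\vol(\M),\qquad G_{1,1}=\int s\,dv,\qquad G_{1,-1}=n^3\int s\,dv-n\beta\int|N|^2dv .
\]
Apply Theorem~\ref{splitting}. Since $\int|N|^2dv$ is determined, the conclusion does not depend on the multiple of $|N|^2$ added to $s$.
\end{proof}

\subsection{Rigidity of the sphere}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Suppose that $\M$ is isospectral to $\Sp^{2n+1}/\Gamma$, with $n\geq2$. We compare $P=L+V_\mu+n^2$ on $\M$ with $P'=L+n^2$ on the space form. By \eqref{sphere} the eigenvalues are integers. On the space form $s=1$, and $W,N,S,E,A$ vanish. Hence
\[
G_0'=|\Gamma|^{-1},\qquad G'_1=I\,G_0',\qquad G_2'=-\sigma_nG_0' .
\]

\emph{The measure and the CR structure.} Theorem~\ref{splitting} gives $\vol(\M)=|\Gamma|^{-1}$ and $\int s\,dv=\vol(\M)$. Since $W=V_\mu+n^2(1-s)$, the equation $G_{1,-1}=0$ and \eqref{Vmu} then give
\[
\int_\M\big(|\nabla_\Ho\varphi|^2+\beta|N|^2\big)dv=0 .
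\]
So $N=0$. As $\Ho$ is bracket generating, $\varphi$ is constant. In particular $W=n^2(1-s)$.

\emph{The scalar curvature and the Chern--Moser tensor.} Both structures are now integrable, and Theorem~\ref{splitting} gives
\[
0=G_{2,-2}=\int_\M\Big(\binom n2W^2+\gamma|S|^2\Big)dv .
\]
Hence $s=1$ and $S=0$. By the theorem of Chern and Moser \cite{CM74}, $\M$ is locally CR equivalent to the sphere.

\emph{The Ricci tensor and the torsion.} Put
\[
X=\frac1{6(n+1)}\int_\M|E|^2dv,\qquad Y=\delta\int_\M|A|^2dv .
\]
Then
\[
G_2-G_2'=9(Y-X)\,I^2+(n-2)\big(n(n-2)Y-(n^2-3n-1)X\big).
\]
If $n\geq4$, both coefficients vanish. So $X=Y$ and $(n-2)(n+1)X=0$. If $n=3$, the constant coefficient vanishes, which says that $3Y+X=0$. In both cases $E=0$ and $A=0$.

Thus for $n\geq3$ the manifold $\M$ is Sasakian and has the Tanaka--Webster curvature of the sphere. Its universal cover is then the standard sphere \cite{T69}, so $\M=\Sp^{2n+1}/\Gamma'$. Comparing volumes gives $|\Gamma'|=|\Gamma|$. This proves Theorem~\ref{thmA}.

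\emph{Dimension five.} Let $n=2$ and $\Gamma=1$. The first assertion of Theorem~\ref{thmB} was proved above. If $\pi_1(\M)$ is finite, the universal cover is compact and locally CR spherical, so its developing map is a CR diffeomorphism onto $\Sp^5$. By Jerison and Lee \cite{JL88}, a pseudo-Hermitian structure of constant scalar curvature on the CR sphere is standard up to scaling and a CR automorphism. So $E=0$ and $A=0$.

If instead the Reeb foliation is an $H$-type foliation, then $A=0$. The transverse metric is K\"ahler, with vanishing Bochner tensor and constant scalar curvature. By \cite{MT73}, such a metric has constant holomorphic sectional curvature or is locally a product of two complex space forms of opposite curvature. In complex dimension two the product has $s=0$. So again $E=0$. In both cases we conclude as before.
\end{proof}

\section{Open Problems}\label{S6}

For $n=2$, the trace-free Ricci tensor and the torsion enter $G_2$ only through the coefficient of $I^2$. The heat invariant does not see this coefficient, because $\zeta_2(-1)=0$.
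\begin{enumerate}
\item[(a)] \emph{Can the additional hypothesis in Theorem~\ref{thmB} be removed?}
\end{enumerate}
For a metric on a contact distribution that is not of $H$-type, different Landau levels may cross, and Lemma~\ref{projection} is not available for all $k$.
\begin{enumerate}
\item[(b)] \emph{Does Theorem~\ref{thmA} hold among all contact sub-Riemannian metrics?}
\end{enumerate}
The quaternionic and octonionic Hopf fibrations also have integer spectrum.
\begin{enumerate}
\item[(c)] \emph{Are they determined by their spectra among $H$-type manifolds of the same corank?}
\end{enumerate}

\section{Appendix}\label{S7}

We prove Proposition~\ref{formulas}. By Lemma~\ref{invariants} and Proposition~\ref{density}, for each $k$ the number $G_j(I)$ is a universal linear combination of a few integrals, and so is $c_j$. We determine the coefficients from examples.

\subsection{Examples with a circle action}\label{A1}

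Each example carries a free circle action of period $2\pi$ that preserves all the data. Its generator $\xi_0$ satisfies $\theta(\xi_0)=1$, or $\theta(\xi_0)$ is close to $1$. Let $T_0=-i\xi_0$. We write $\Tr_\ell$ for the trace on the \emph{mode} $\ker(T_0-\ell)$, and put $u=2\ell$.

Fix $k$. For $|z-2I|=2$, the symbols $2\No\mp z\theta(\xi_0)$ of $P-zT_0$ are invertible. So this operator has a parametrix in $\Psi^{-2}$ that is smooth in $z$ \cite{BG88}. The operator
\[
\frac1{2\pi i}\oint_{|z-2I|=2}T_0\,(zT_0-P)^{-1}dz\in\Psi^0
\]
has the properties in Lemma~\ref{projection}. Hence, on the mode $\ell\gg0$, we may take $\Pi_k$ to be the spectral projection of $P$ for the band $|\lambda-Iu|<u$. It vanishes for $\ell\ll0$.

In the examples we will find expansions
\begin{equation}\label{hjl}
\Tr_\ell\big(\Pi_kF(P)\big)\sim\frac{d_k\,v_0}{2^nn!}\sum_{j,l}h_{j,l}(I)\,u^{n-j+l}F^{(l)}(Iu),
\end{equation}
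where $v_0$ is the volume of the unperturbed example and each $j$ has finitely many $l$. Here $F$ varies on the scale $\Lambda\sim u$, as in \eqref{test}. Replacing $\sum_\ell$ by $\frac12\int du$ and integrating by parts, we obtain
\begin{equation}\label{extract}
G_j=v_0\sum_l(-1)^l\,\frac{(n-j+l)!}{(n-j)!}\,I^{-l}h_{j,l}(I),\qquad j\leq2 .
\end{equation}

Let $\av{\cdot}$ denote the average over the $d_k$ tuples $(k_1,\dots,k_n)$ of non-negative integers with sum $k$. Put $\nu_\alpha=2k_\alpha+1$, and let $\nu$ be any one of the $\nu_\alpha$. Vandermonde's identity gives
\begin{equation}\label{moments}
\begin{gathered}
\av\nu=\frac In,\qquad\av{\nu^2-1}=\frac{2(I^2-n^2)}{n(n+1)},\qquad\av{\nu_1\nu_2-1}=\frac{I^2-n^2}{n(n+1)},\\
\av{\nu(\nu^2-1)}=\frac{6I(I^2-n^2)}{n(n+1)(n+2)},\\
\av{(\nu^2-1)(\nu^2-9)}=\frac{24(I^2-n^2)(I^2-(n+2)^2)}{n(n+1)(n+2)(n+3)} .
\end{gathered}
\end{equation}

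\subsection{The sphere and products of projective spaces}\label{A2}

On the sphere take $P=L+n^2$. By \eqref{sphere}, level $k$ has the eigenvalues $Iy$, where $y=I+u$, with multiplicity
\[
\frac{d_k}{2^nn!}\,(y+I)\prod_{j=1}^{n-1}(y+n-2j)=\frac{d_k}{2^nn!}\big(y^n+Iy^{n-1}-\sigma_ny^{n-2}+\cdots\big).
\]
So $G_0=1$, $G_1=I$ and $G_2=-\sigma_n$. Adding a constant $W$ to $P$ replaces $y$ by $y-W/I$ in this polynomial. This proves (1), and it gives the coefficients of $s$ and $W$ in (2) and of $s^2$, $sW$ and $W^2$ in (3).

Next let $\M$ be the circle bundle of $\mathcal O(r_1)\boxtimes\mathcal O(r_2)$ over $\CP^{n-1}\times\CP^1$, where the Fubini--Study metrics are multiplied by the positive integers $r_1$ and $r_2$. Put $\ve_a=1/r_a$. Then $N=A=0$ and
\[
s=\frac{n(n-1)\ve_1+2\ve_2}{n(n+1)} .
\]
The tensors $S$ and $E$ are linear in $(\ve_1,\ve_2)$, and $S$ is the Bochner tensor of the base. We have $|S|^2=c\,(\ve_1+\ve_2)^2$ with $c>0$. At $(\ve_1,\ve_2)=(1,-1)$ the Schouten tensor is $\operatorname{diag}(1,\dots,1,-1)$.

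Take $P=L+n^2s$ and apply \eqref{sphere} to the two factors. Label the levels of $\CP^1$ by $\nu$ and those of $\CP^{n-1}$ by $I_1=I-\nu$. The eigenvalues are $Iu+w$, where
\begin{equation}\label{w}
\begin{split}
w&=\ve_1\big(I_1^2-(n-1)^2\big)+\ve_2(\nu^2-1)+n^2s\\
&=(\ve_1+\ve_2)\Big(\nu^2-1+\frac{2n}{n+1}\Big)+\ve_1I(I-2\nu).
\end{split}
\end{equation}
The multiplicity is $\frac{v_0}{2^nn!}\,\mathsf m(u)$ times the number of tuples with the given value of $\nu$, where
\[
\mathsf m(u)=(u+2\ve_1I_1)(u+2\ve_2\nu)\prod_{j=1}^{n-2}\big(u+\ve_1(I_1+n-1-2j)\big)=u^n+m_1u^{n-1}+m_2u^{n-2}+\cdots
\]
By \eqref{extract}, $G_j/v_0$ is the coefficient of $u^{n-j}$ in $\av{\mathsf m(u-w/I)}$. In particular
\begin{equation}\label{G2prod}
\frac{G_2}{v_0}=\av{m_2}-(n-1)\frac{\av{m_1w}}I+\binom n2\frac{\av{w^2}}{I^2}.
\end{equation}
By \eqref{moments}, $\av{m_2}$ and $\av{w^2}$ are even polynomials in $I$ of degrees at most $2$ and $4$, and $\av{m_1w}$ is odd of degree at most $3$. So $G_2$ is a combination of $I^2$, $1$ and $I^{-2}$. From \eqref{moments} and \eqref{w},
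\begin{equation}\label{pole}
\av{w^2}\big|_{I=0}=(\ve_1+\ve_2)^2\,\frac{4n^2(n-1)}{(n+1)^2(n+3)} .
\end{equation}

The identity $G_2/v_0=-\sigma_ns^2+\alpha_S|S|^2+\alpha_E|E|^2$ is polynomial in $(\ve_1,\ve_2)$, so it holds for all real values. At $(1,-1)$ we have
\[
\mathsf m(u-w/I)=(u^2-I^2)\prod_{j=1}^{n-2}(u+\nu+n-1-2j),
\]
and therefore
\[
\frac{G_2}{v_0}=-I^2+\binom{n-2}2\av{\nu^2}-\sigma_{n-1}
=-\frac{6(n-1)}{n(n+1)}I^2-\frac{(n-1)(n-2)(n-3)(n+4)}{6(n+1)} .
\]
There $S=0$, $s=(n-2)/n$ and $|E|^2=4(n-1)/n$. This gives the stated value of $\alpha_E$. The assertion about $\alpha_S$, with $\gamma>0$, now follows from \eqref{G2prod} and \eqref{pole}.

\subsection{Perturbations of a Heisenberg nilmanifold}\label{A3}

Let $\M$ be the flat Heisenberg nilmanifold over $\R^{2n}/\sqrt\pi\,\Z^{2n}$, with sub-Laplacian $L_0$. The mode $\ell>0$ is $L^2(\R^n)\otimes\mathbb C^{\ell^n}$, and $L_0=u\sum_\alpha\nu_\alpha$ in the basis of Hermite functions. We also write $\pi_k$ for the eigenprojection of $L_0$ with eigenvalue $\lambda_k=Iu$.

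Let $\phi=\sqrt2\cos(\omega x_1)$, where $\omega\neq0$ is compatible with the lattice. Multiplication by $e^{i\omega x_1}$ is a Weyl translation in the first oscillator, tensored with a unitary $U$ of $\mathbb C^{\ell^n}$. For large $\ell$ we have $\Tr U^2=0$. Thus the block of $\phi$ that changes $k_1$ by $\Delta$ has squared Hilbert--Schmidt norm $\ell^np_\Delta$, where $p_\Delta$ is the squared matrix element of the translation. Put $y=\omega^2/(2u)$. The Laguerre formula for these matrix elements gives, modulo $O(y^3)$,
\begin{equation}\label{p}
\begin{gathered}
p_0=1-y\nu_1+y^2\,\frac{3\nu_1^2+1}8,\qquad p_{\pm1}=y\,\frac{\nu_1\pm1}2-y^2\,\frac{(\nu_1\pm1)^2}4,\\
p_{\pm2}=y^2\,\frac{(\nu_1\pm1)(\nu_1\pm3)}{16},
\end{gathered}
\end{equation}
and the remaining $p_\Delta$ have sum $O(y^3)$.

For $P=L_0+\ve P_1+\ve^2P_2+\cdots$, second order perturbation theory shows that the coefficient of $\ve^2$ in $\Tr_\ell(\Pi_kF(P))$ is
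\begin{equation}\label{pert}
F'(\lambda_k)\Big(\Tr_\ell(\pi_kP_2)+\sum_{k'\neq k}\frac{\|\pi_{k'}P_1\pi_k\|_{HS}^2}{\lambda_k-\lambda_{k'}}\Big)+\frac12F''(\lambda_k)\,\|\pi_kP_1\pi_k\|^2_{HS}.
\end{equation}
All symbols in Section~\ref{S3} depend smoothly on $\ve$, so the expansions may be differentiated in $\ve$. Below we record only the coefficients of $\ve^2$.

\smallskip
\emph{The torsion.} Replace $\theta$ by $e^{2f}\theta$, where $e^{-2f}=1+\ve\phi$, and let $P$ be the Yamabe operator. Then $N=S=W=0$. On each mode, $P$ is unitarily equivalent to $L_0^{1/2}(1+\ve\phi)L_0^{1/2}$. Divided by $d_k\ell^n$, the expression \eqref{pert} is
\[
\frac12\lambda_k^2F''(\lambda_k)\av{p_0}-\lambda_kF'(\lambda_k)\Big\langle\sum_{\Delta\neq0}p_\Delta\Big(1+\frac I{2\Delta}\Big)\Big\rangle .
\]
Put $M=\av{3\nu^2+1}/8$. By \eqref{p}, the terms in $y^2$ give
\[
h_{2,2}=\frac{\omega^4}8I^2M,\qquad h_{2,1}=\frac{\omega^4}4I\Big(M+\frac{3I^2}{8n}\Big).
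\]
By \eqref{extract} and \eqref{moments},
\begin{equation}\label{G2conf}
\frac{G_2}{v_0}=\frac{(n-1)\omega^4}4\Big(\frac{n-2}2M-\frac{3I^2}{8n}\Big)=-\frac{(n-1)\omega^4}{32n(n+1)}\big(9I^2+n(n-2)^2\big).
\end{equation}

To first order in $\ve$ we have $f=-\ve\phi/2$. The Yamabe equation $L_0e^{nf}=n^2s\,e^{(n+2)f}$ gives $s=\omega^2f/n$. By the transformation laws of \cite{L88}, $\Sch$ and $A$ are, to first order, nonzero constant multiples of the Hessians $f_{\alpha\bar\beta}+f_{\bar\beta\alpha}$ and $f_{\alpha\beta}$. So $A\neq0$, and $\Sch$ has rank one, whence $|E|^2=n(n-1)s^2$. The mean values of $s^2$ and $|E|^2$ are therefore $\omega^4/(4n^2)$ and $(n-1)\omega^4/(4n)$, and
\[
\frac1{v_0}\int\big(-\sigma_ns^2+\alpha_E|E|^2\big)dv=-\frac{(n-1)\omega^4}{24n(n+1)}\big(9I^2+n(n-2)^2\big).
\]
Subtracting this from \eqref{G2conf}, we find
\[
\frac{\alpha_A}{v_0}\int|A|^2dv=\frac{(n-1)\omega^4}{96n(n+1)}\big(9I^2+n(n-2)^2\big).
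\]
This completes the proof of (3).

\smallskip
\emph{The Nijenhuis tensor.} Keep $\theta$, and replace $dx_2^2+dy_2^2$ in the horizontal metric by $e^{2\ve\phi}dx_2^2+e^{-2\ve\phi}dy_2^2$. Take $P=L$. If $b$ is the annihilation operator of the second oscillator, then
\[
P_1=\pm2u\phi\,(b^2+b^{*2}),\qquad P_2=2u\phi^2\nu_2 .
\]
The squared matrix elements of $b^{*2}$ and $b^2$ are $g_\pm=(\nu_2\pm1)(\nu_2\pm3)/4$. A transition that stays in level $k$ needs $|\Delta|=2$, so it is $O(y^2)$. Modulo $O(y^2)$, the coefficient of $F'$ in \eqref{pert}, divided by $d_k\ell^n$, is
\[
u\Big\langle2\nu_2-4\sum_{|\Delta|\leq1}p_\Delta\Big(\frac{g_+}{4+2\Delta}-\frac{g_-}{4-2\Delta}\Big)\Big\rangle
=4uy\Big\langle\frac{\nu_2^2+3}{12}-\frac{\nu_1\nu_2}6\Big\rangle=\frac{\omega^2}3 .
\]
Thus $h_{1,1}=\omega^2/3$ and $G_1=-n\omega^2v_0/(3I)$.

Let $\alpha_N(I)$ be the universal coefficient of $\int|N|^2dv$ in $G_1$. By Section~\ref{A2}, in this example
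\[
\Big(I+\frac{n^3}I\Big)\int s\,dv+\alpha_N(I)\int|N|^2dv=-\frac{n\omega^2v_0}{3I}\qquad\text{for all }k .
\]
It follows that $\int|N|^2dv>0$ and that $\alpha_N=\alpha\,(I+n^3/I)-n\beta/I$ with constants $\alpha$ and $\beta>0$. Replacing $s$ by $s+\alpha|N|^2$ gives (2).

\subsection{The sum over the levels}

Both sides of (4) are universal linear combinations of the integrals in Lemma~\ref{invariants}. The examples above, with constant potentials added in Section~\ref{A2}, determined all coefficients of such a combination. So it suffices to prove (4) for them, to order $\ve^2$ in Section~\ref{A3}.

We write the heat parametrix of \cite{BGS84} in Darboux charts in which $\xi_0$ is the central field. Integrating its symbol over $\M$ and over $\eta$ gives
\[
\Tr_\ell e^{-tP}\sim t^{-n}\sum_jt^jH_j(t\ell),\qquad c_j=\int_\R H_j(\tau)\,d\tau,
\]
where the $H_j$ are Schwartz functions. They are even, since $P$ is real.

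For fixed $\tau>0$ we compute $H_j(\tau)$ by taking $F(\lambda)=e^{-t\lambda}$ and $u=2\tau/t$ in \eqref{hjl} and summing over $k$. In Section~\ref{A2} this sum is the exact heat trace on the mode. In Section~\ref{A3}, the sum of \eqref{pert} over $k$ is its coefficient of $\ve^2$, by Duhamel's formula. The terms and the remainders are bounded by a polynomial in $k$ times $e^{-2I\tau}$, so we may sum termwise:
\[
H_j(\tau)=\frac{v_0}{2^nn!}\sum_kd_k\sum_l(-1)^lh_{j,l}(I)\,(2\tau)^{n-j+l}e^{-2I\tau}.
\]
For large $\operatorname{Re}z$ it follows that
\[
2\int_0^\infty(2\tau)^zH_j(\tau)\,d\tau=\frac{v_0}{2^nn!}\sum_l(-1)^l\,\Gamma(n-j+l+1+z)\sum_kd_k\,\frac{I^{-l}h_{j,l}(I)}{I^{n+1-j+z}} .
\]
The left side is holomorphic for $\operatorname{Re}z>-1$ and equals $c_j$ at $z=0$. In every case computed above, $I^{-l}h_{j,l}(I)$ is a Laurent polynomial of parity $(-1)^j$. So the right side is a combination of functions $\zeta_n(r+z)$ with $r$ congruent to $n+1$ modulo $2$. By Lemma~\ref{zeta} these are regular at $z=0$. Setting $z=0$ and using \eqref{extract} gives (4). \qed

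\end{document}
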